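# Exact Learning of Limit-Average Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A limit-average automaton assigns to an infinite word the long-run mean of the weights along its run. Deterministic automata of this kind were known to be learnable in polynomial time up to a set of words of probability zero, or with extra queries about the structure of the teacher's automaton. We show that they can be learned exactly from the two standard queries: values of ultimately periodic words, and equivalence. The algorithm is randomized, always returns an equivalent automaton with the fewest states, and runs in expected polynomial time for integer weights written in unary. For rational weights written in binary, we obtain expected polynomial time if the learner may either set a tolerance in its equivalence queries or compress the words in its value queries. We also show that these automata can be minimized in polynomial time.

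## 1 Introduction

Limit-average automata describe long-run costs of reactive systems, such as the energy used per step or the frequency of faults [7]. Writing them by hand is hard, so one would like to infer them from the behavior of a system. For finite automata, Angluin's algorithm does this in polynomial time with membership and equivalence queries [3]. Both queries concern the language alone, so the teacher need not have any particular automaton in mind.

Michaliszyn and Otop [11] studied this task for limit-average automata. Their polynomial-time algorithm is *almost exact*: its output is correct on a set of words of probability one. Such an output keeps a single number from each bottom strongly connected component. In particular, it replaces a strongly connected automaton by a constant, and the worst-case behavior is lost. They later obtained exact learning by adding syntactic queries, whose answers depend on the structure of the target automaton [12].

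The obstacle to exact learning is that a limit average ignores finite prefixes. All states of a large minimal automaton may define the same function, and then no suffix tells them apart. We show how to overcome this obstacle without syntactic queries.

**Our contributions.** We first show how to measure the weights of finite words. The value of $v^\omega$ reveals the weight of $v$ up to a bounded error, but this error can exceed the differences that we want to detect. We therefore place the word of interest at a random position of a long random word, and average over what follows it. A bounded error cannot depend much, on average, on each of many positions, and so it cancels. The result is a table of weights measured from a single unknown state (Section 3).

That state changes from one table to the next. We show that an Angluin-style algorithm converges nevertheless. This gives our main result: automata with $n$ states and integer weights in $[-W,W]$ are exactly learnable from value and equivalence queries in expected time polynomial in $n$, $W$, the alphabet size and the length of counterexamples (Theorem 8). All hypotheses are deterministic limit-average automata, and the counterexamples may be adversarial.

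Next, we show that an equivalent automaton with the fewest states can be computed in polynomial time, and we give an approximate version of this result (Theorem 11). Finally, we turn to weights written in binary. The dependence on the weights becomes polynomial in their bit length if the learner may ask for counterexamples with an error above a chosen threshold (Theorem 12), or may write its words as straight-line programs (Theorem 14). Without one of these options our bound is pseudo-polynomial. We have not optimized any exponents.

**Related work.** The closest results are those of Michaliszyn and Otop. Besides the learning algorithm with syntactic queries, [12] gives a minimization algorithm whose output is minimal among the equivalent automata that are structurally similar to the input. We remove both references to structure. The same authors learn automata on infinite words with loop-index queries, which also depend on the target automaton [13].

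With standard queries, weak automata are learnable in polynomial time [10], and all $\omega$-regular languages are learnable as families of DFA, which can be exponentially larger than deterministic automata [4]. Minimizing deterministic Büchi automata is NP-complete [16, 1]. Over finite words, weighted automata over fields [5] and subsequential transducers [17] are learnable, but there a query reveals the weight of a finite run directly.

We borrow several techniques. Counterexamples are processed by binary search, following Rivest and Schapire [15], and by adding all their suffixes, following Maler and Pnueli [10]. Rows are normalized as for transducers [17]. Pushing weights, and comparing two runs through their common cycles (the twins property), are classical [14]. Correcting a function by averaging over random inputs is in the spirit of [6]. The minimization algorithm uses the greedy merging of states known from reset words [8].

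## 2 The setting

We fix a finite alphabet $\Sigma$ and write $\lambda$ for the empty word. A *lasso* is an infinite word $uv^\omega$ with $v\ne\lambda$, presented as the pair $(u,v)$. Its length is $|u|+|v|$.

A (deterministic) *LimAvg-automaton* $\mathcal A$ has a finite set of states $Q$, an initial state $q_0$, a total transition function, and a rational weight $C(q,a)$ for each state $q$ and letter $a$. We assume that all states are reachable. We write $qx$ for the state reached from $q$ over a finite word $x$, and $C(q,x)$ for the sum of the weights on the way. The state $q$ defines the function
$$\mathcal L_q(a_1a_2\dots)=\limsup_{k\to\infty}\frac{C(q,a_1\dots a_k)}{k},$$
and $\mathcal L_{\mathcal A}=\mathcal L_{q_0}$. Note that $\mathcal L_q(xw)=\mathcal L_{qx}(w)$. As in [11], the *size* $|\mathcal A|$ counts the states and the bits of all weights.

We put $\|\mathcal L\|=\sup_{w\in\Sigma^\omega}|\mathcal L(w)|$. The automata $\mathcal A+\mathcal B$ and $\mathcal A-\mathcal B$ are the reachable part of the product, with weights added or subtracted. On lassos they compute the sum and the difference of the values. Strongly connected components (SCCs) may consist of a single state without a loop.

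**Lemma 1.** *Let $\mathcal A$ have at most $n$ states.*

1. *For every state $q$ and $v\neq\lambda$ there are $0\le i<j\le n$ with $qv^i=qv^j$. For any such $i,j$, the number $|v|\,\mathcal L_q(v^\omega)$ is the mean of $C(qv^t,v)$ over $i\le t<j$. In particular, it equals $C(q,v)$ if $qv=q$.*
2. *The distance $\|\mathcal L_{\mathcal A}-\mathcal L_{\mathcal B}\|$ is the largest absolute value of the mean weight of a simple cycle in $\mathcal A-\mathcal B$. It is attained on a lasso and computable in polynomial time.*
3. *In polynomial time we can change the weights of $\mathcal A$, preserving $\mathcal L_{\mathcal A}$, so that each new weight is the difference of the old weights of two closed walks of length less than $2n$. The new weights have absolute value at most $4n\|\mathcal L_{\mathcal A}\|$.*

*Proof.* (1) After reading $v^i$, the run repeats a closed walk labeled $v^{j-i}$.

(2) Every finite run of $\mathcal A-\mathcal B$ decomposes into simple cycles and a path of bounded length, and every cycle yields a lasso. Extremal cycle means are computable in polynomial time [9].

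(3) Give weight $0$ to the transitions between different SCCs. In each SCC fix a root, and let $\psi(q)$ be the weight of a fixed path of minimal length from $q$ to the root. Inside the SCC, replace $C(q,a)$ by $C(q,a)+\psi(qa)-\psi(q)$. The weights of finite runs change by a bounded amount. Both closed walks start with a path of minimal length from the root to $q$. One returns through the transition over $a$, and the other returns directly. ∎

We call the operation in (3) *rooting*.

**Queries.** The teacher has a hidden function $\mathcal L$ defined by a LimAvg-automaton. We consider the following queries.

- *Value queries*: given a lasso $w$, the teacher returns $\mathcal L(w)$.
- *$\epsilon$-consistency queries*: given a LimAvg-automaton $\mathcal H$, the teacher answers YES if $\|\mathcal L-\mathcal L_{\mathcal H}\|\le\epsilon$. Otherwise it returns any lasso on which the two values differ by more than $\epsilon$.

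The second query is the worst-case counterpart of the query of the same name in [11]. An *equivalence query* is a $0$-consistency query. Throughout, $m$ bounds the length of the counterexamples; the learner does not know it.

**Example 2** (Two approaches that fail). Over $\{a,b,\#\}$, consider the automaton that pays $1$ on $\#$ if the $k$-th letter since the previous $\#$ was $a$, and pays $0$ otherwise. It has $k+2$ states. They all define the same function, so the usual right congruence has one class.

One could instead apply Angluin's algorithm to the function $F(v)=|v|\,\mathcal L(v^\omega)$ on finite words. However, for $x\in\{a,b\}^k$ the values $F(x\#b^j)$ with $j<k$ spell out $x$. Hence $F$ has at least $2^k$ different rows.

## 3 Measuring finite words

In this section and the next, $\mathcal L$ is defined by an automaton $\mathcal A$ with state set $Q$, at most $n$ states, and weights in $[-W,W]$. For now the learner knows $n$ and $W$. All numbers that we compute have bit length polynomial in that of the parameters and the teacher's answers, so we count arithmetic operations.

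### 3.1 Skeletons

We first deal with the states that suffixes do tell apart. A *skeleton* is a complete deterministic transition system whose states are words. We write $[x]$ for the state that it reaches over $x$, and require $[c]=c$ for each state $c$. A word $z$ is a *loop at* $c$ if $[cz]=c$. A *conflict* consists of finite words $x,x'$ and a lasso $w$ such that $[x]=[x']$ and $\mathcal L(xw)\neq\mathcal L(x'w)$.

**Lemma 3.** *Using value queries, we can maintain a skeleton with at most $n$ states, each of length less than $n$, so that any conflict lets us increase its number of states in polynomial time.*

*Proof.* We keep a prefix-closed set $U$ of words and a set $E$ of lassos, initially $\{\lambda\}$ and $\emptyset$. The words $c\in U$ have pairwise different vectors $(\mathcal L(cw))_{w\in E}$. They thus reach different states of $\mathcal A$, and $|U|\le n$. The $a$-successor of $c$ is the word of $U$ with the same vector as $ca$. If there is none, we add $ca$ to $U$.

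In a conflict, one of the two words, say $x$, satisfies $\mathcal L(xw)\ne\mathcal L([x]w)$. Consider $\mathcal L([x_1]x_2w)$ for the factorizations $x=x_1x_2$. The two extreme values differ, so binary search finds $c\in U$, a letter $a$ and a suffix $y$ of $x$ with $\mathcal L(cayw)\ne\mathcal L([ca]yw)$. After we add $yw$ to $E$, the word $ca$ has a new vector. ∎

We never assume that the skeleton is free of conflicts. Each procedure below may return a conflict instead of its result.

### 3.2 Tables

**Definition 4.** Let $Z$ be a finite nonempty set of loops at $c$, and let $\eta\ge0$. An *$\eta$-table* for $Z$ consists of a word $\alpha$ with $[\alpha]=c$ and a function $G\colon Z\to\mathbb Q$ such that, for $p=q_0\alpha$ and some $h\colon Q\to\mathbb R$,
$$|G(z)-C(p,z)-h(pz)|\le\eta\qquad\text{for all }z\in Z.$$

Thus a table gives the weights of runs from one state, up to a term that depends only on where each run ends. The learner sees $\alpha$ and $G$, but not $p$ or $h$.

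Fix $c$ and $Z$, and let $\ell\geq1$ bound the length of the words in $Z$. Put
$$q=q_0c,\qquad F(v)=|v|\,\mathcal L(cv^\omega),\qquad F(\lambda)=0,\qquad D=2n^2\ell W.$$
For $z_1,\dots,z_N\in Z$ and $v=z_1\cdots z_N$, the *audit* of this sequence checks that
$$\mathcal L(c\,v^tz_1\cdots z_i\,y^\omega)=\mathcal L(c\,y^\omega)$$
for all $0\le t\le n$ and all $0\le i<j\le N$ such that $y=z_{i+1}\cdots z_j$ is nonempty. It takes $O(nN^2)$ value queries, and a failed check is a conflict.

**Lemma 5.** *If the audit succeeds, then $|F(v)-C(q,v)|\le D$.*

*Proof.* By Lemma 1(1), it suffices to show that $|C(qv^t,v)-C(q,v)|\le D$ for each $t\le n$. Follow the runs over $v$ from $q$ and from $qv^t$ together, and record the pair of states after each prefix $z_1\cdots z_i$. Starting from $i=0$, jump to the last position with the same pair, read one more word of the sequence if any is left, and repeat. This cuts $v$ into stretches on which both runs make a closed walk, separated by fewer than $n^2$ single words of $Z$.

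By Lemma 1(1) and the audit, both runs have weight $|y|\,\mathcal L(cy^\omega)$ on a nonempty stretch $y$. On each single word their weights differ by at most $2\ell W$. ∎

The bound $D$ does not depend on $N$. This is all that the next lemma needs.

**Lemma 6.** *Given $\eta,\delta>0$, a randomized procedure using value queries returns, with probability at least $1-\delta$, a conflict or an $\eta$-table for $Z$. It runs in time polynomial in $n,|Z|,\ell,W/\eta$ and $1/\delta$. If the weights of $\mathcal A$ are integers, the same holds for $0$-tables, in time polynomial in $n,|Z|,\ell,W$ and $1/\delta$.*

*Proof.* Let $N=\lceil 8|Z|D^2/(\delta\eta^2)\rceil$. Draw $j$ uniformly from $\{1,\dots,N\}$. Then draw, uniformly and independently, a sequence $u\in Z^{j-1}$ and $N$ sequences $y_1,\dots,y_N\in Z^{N-j}$. We use the same names for the products of these sequences. Audit $(u,z,y_i)$ for all $z\in Z$ and all $i$. If no conflict appears, return
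$$\alpha=cu,\qquad G(z)=\frac1N\sum_{i=1}^N F(uzy_i).$$

For the analysis, define $\nu\colon Z^N\to\mathbb R$ as follows. On a sequence with product $v$, it equals $F(v)-C(q,v)$ if the audit succeeds, and $0$ otherwise. By Lemma 5, $|\nu|\le D$.

For independent uniform $z_1,\dots,z_N$, consider the martingale $Y_t=\mathbb E(\nu\mid z_1,\dots,z_t)$. Its increments are orthogonal, so
$$\sum_{t=1}^N\mathbb E\big((Y_t-Y_{t-1})^2\big)=\operatorname{Var}(\nu)\le D^2.$$
Let $\beta(z)$ be the expectation of $\nu$ given that the sequence starts with $(u,z)$, and let $\bar\beta$ be its expectation given that it starts with $u$. Since $j$ is uniform,
$$\mathbb E_{j,u}\sum_{z\in Z}\big(\beta(z)-\bar\beta\big)^2\le\frac{|Z|D^2}{N}\le\frac{\delta\eta^2}{8}.$$
By Markov's inequality, with probability at least $1-\delta/2$ all $\beta(z)$ are within $\eta/2$ of $\bar\beta$.

Given $j$ and $u$, the mean $\frac1N\sum_i\nu(u,z,y_i)$ has expectation $\beta(z)$ and variance at most $D^2/N$. By Chebyshev's inequality and a union bound, with probability at least $1-\delta/2$ it is within $\eta/2$ of $\beta(z)$ for all $z$.

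Suppose that both events occur and all audits succeed. With $p=qu=q_0\alpha$ we have
$$G(z)=C(q,u)+C(p,z)+\frac1N\sum_iC(pz,y_i)+\frac1N\sum_i\nu(u,z,y_i).$$
Hence $(\alpha,G)$ is an $\eta$-table, with
$$h(r)=C(q,u)+\bar\beta+\frac1N\sum_iC(r,y_i).$$

For integer weights, let $J=\lceil 6n/\delta\rceil$ and compute a $(1/J)$-table with failure probability $\delta/2$. Draw $\xi$ uniformly from $\{0,\frac1J,\dots,\frac{J-1}J\}$. For each state $r$, at most three choices of $\xi$ put $h(r)+\xi$ within $1/J$ of an integer. With probability at least $1-\delta/2$ this happens for no state, and then
$$\lfloor G(z)+\xi\rfloor=C(p,z)+\lfloor h(pz)+\xi\rfloor\qquad\text{for all }z\in Z.$$
The left-hand side is a $0$-table. ∎

## 4 Exact learning

**Problem 7** (Exact learning). Given a teacher for $\mathcal L$, find a LimAvg-automaton that agrees with $\mathcal L$ on every infinite word and has as few states as possible.

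**Theorem 8.** *There is a randomized algorithm for exact learning that uses only value and equivalence queries, and whose output is always correct. If $\mathcal L$ is defined by an automaton with $n$ states and integer weights in $[-W,W]$, its expected running time is polynomial in $n$, $W$, $|\Sigma|$ and $m$. The algorithm is not given $n$, $W$ or $m$.*

We describe the algorithm for $\eta$-tables with any $\eta\ge0$, and with $\epsilon$-consistency queries for $\epsilon=52n\eta$. Theorem 8 uses $\eta=\epsilon=0$. Positive values are needed in Section 6.

### 4.1 The algorithm

For every SCC $K$ of the skeleton, fix a state $c_K\in K$. For every $d\in K$, fix a word $r_d$ of length less than $n$ with $[dr_d]=c_K$. A word $x$ is *inner* for $K$ if the state $d=[c_Kx]$ lies in $K$. We then call $d$ the *class* of $x$ and put $\widehat x=xr_d$, which is a loop at $c_K$. Prefixes of inner words are inner.

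The algorithm keeps a set $P_K$ of inner words for each $K$, and one set $T$ of test words. All of them start as $\{\lambda\}$. Whenever a conflict appears, the algorithm enlarges the skeleton, resets these sets and ends the current round. A round has four steps.

1. **Measure.** For each $K$, request a fresh $\eta$-table $(\alpha_K,G)$ for the loops $\widehat x$, where $x$ ranges over the inner words in $(P_K\cup P_K\Sigma)T$. Put $e(x,y)=G(\widehat{xy})-G(\widehat x)$. Two inner words $x,x'\in P_K\cup P_K\Sigma$ are *similar* if they have the same class and $|e(x,y)-e(x',y)|\le4\eta$ for all $y\in T$ such that $xy$ is inner.

2. **Close.** If some inner word in $P_K\Sigma$ is similar to no word of $P_K$, add one such word to $P_K$ and end the round.

3. **Build.** Construct an automaton $\mathcal H$ on the disjoint union of the sets $P_K$. Let $x\in P_K$ and $a\in\Sigma$. If $xa$ is inner, the transition leads to a word of $P_K$ similar to $xa$ and has weight $e(x,a)$. Otherwise it leads to any state of class $[c_Kxa]$ and has weight $0$. The initial state is any state of class $[\lambda]$.

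4. **Ask.** Submit $\mathcal H$ to an $\epsilon$-consistency query, and stop on YES. Given a counterexample $uv^\omega$, find $i\ge0$ and $k\ge1$, with $i+k$ minimal, such that $uv^i$ and $uv^{i+k}$ lead $\mathcal H$ to the same state $x\in P_K$. If $\mathcal L(\alpha_Kxv^\omega)\ne\mathcal L(uv^\omega)$, report the conflict $(\alpha_Kx,\,uv^i,\,v^\omega)$. Otherwise add all suffixes of $v^{kn}$ to $T$.

In Step 3, the classes of the words in $P_K$ are closed under the transitions inside $K$, so every class is represented. By induction, the state of $\mathcal H$ after any word $y$ has class $[y]$. This shows that the triple reported in Step 4 is indeed a conflict.

### 4.2 Convergence

A fresh table may make words similar that an earlier table separated. Therefore we cannot measure progress by counting different rows. We use instead two quantities that do not depend on the tables.

**Lemma 9.** *Suppose that every request in Step 1 returns a conflict or an $\eta$-table. Then the algorithm stops within $4n^7$ rounds, every hypothesis has at most $n^3$ states, and the total length of the words in each request is polynomial in $n$, $|\Sigma|$ and $m$.*

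*Proof.* Fix a skeleton. Consider a table for $K$, with its state $p$ and function $h$. For $q\in Q$ and $d\in K$, put $\varphi(q,d)=C(q,r_d)+h(qr_d)$. For all words $x,y$ such that $xy$ is inner, define
$$\tilde e(x,y)=C(q,y)+\varphi(qy,[dy])-\varphi(q,d),\tag{1}$$
where $q=px$ and $d$ is the class of $x$. By Definition 4, $|e-\tilde e|\le2\eta$ wherever $e$ is defined. Moreover, $\tilde e(x,ay)=\tilde e(x,a)+\tilde e(xa,y)$.

*Rounds that add a word to some $P_K$.* Consider the set of all triples $(r,rx,d)$, where $r\in Q$, the word $x$ belongs to some $P_K$, and $d$ is its class. By (1), two words of the same class that lead from $p$ to the same state are similar. So the word added in Step 2 contributes a new triple, with $r=p$. There are at most $n^3$ triples, and each initial word also contributes one of its own. Hence there are at most $n^3$ such rounds, and $\mathcal H$ has at most $n^3$ states.

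*Rounds that add suffixes to $T$.* Let $u,v,k,x,K$ be as in Step 4. We claim that $\mathcal H$ has a transition from some $x_1\in P_K$ to some $x_2\in P_K$ over a letter $a$, and that $v^{kn}$ has a suffix $y$, such that $x_2y$ is inner and
$$|\tilde e(x_1a,y)-\tilde e(x_2,y)|>24\eta.\tag{2}$$

Suppose not, and let $C_{\mathcal H}$ denote weights in $\mathcal H$. Then
$$|C_{\mathcal H}(x_1,y)-\tilde e(x_1,y)|\le26\eta|y|$$
for all $x_1\in P_K$ and all suffixes $y$ of $v^{kn}$ such that $x_1y$ is inner. This follows by induction on $|y|$, comparing $C_{\mathcal H}(x_1,ay)=e(x_1,a)+C_{\mathcal H}(x_2,y)$ with $\tilde e(x_1,a)+\tilde e(x_1a,y)$.

Choose $0\le j<j'\le n$ with $pxv^{kj}=pxv^{kj'}$. The words $xv^{kj}$ and $xv^{kj'}$ both have the class of $x$. By (1) and Lemma 1(1),
$$\begin{aligned}
\tilde e(x,v^{kj'})-\tilde e(x,v^{kj})&=(j'-j)\,k|v|\,\mathcal L(\alpha_Kxv^\omega),\\
C_{\mathcal H}(x,v^{kj'})-C_{\mathcal H}(x,v^{kj})&=(j'-j)\,k|v|\,\mathcal L_{\mathcal H}(uv^\omega).
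\end{aligned}$$
No conflict was found, so $\mathcal L(\alpha_Kxv^\omega)=\mathcal L(uv^\omega)$. It follows that
$$|\mathcal L(uv^\omega)-\mathcal L_{\mathcal H}(uv^\omega)|\le26\eta(j+j')\le\epsilon.$$
This contradicts the teacher's answer and proves the claim.

Now take any states $q,q'\in Q$ and any skeleton state $d$. If $[dy]$ lies in the SCC of $d$, we say that the word $y$ has *type* $(qy,q'y,[dy])$ and *gap* $C(q,y)-C(q',y)$ for the triple $(q,q',d)$. The triple is *split* if $T$ contains two words of the same type whose gaps differ by more than $16\eta$. These notions do not refer to any table.

Charge the round to $(px_1a,\,px_2,\,d)$, where $x_1,a,x_2$ are given by the claim and $d$ is the class of $x_2$. By (1), the difference $\tilde e(x_1a,y)-\tilde e(x_2,y)$ equals the gap of $y$ plus a number that depends only on the type of $y$. Since $x_1a$ and $x_2$ are similar, this difference lies in $[-8\eta,8\eta]$ for every word of the old set $T$ that has a type. So the triple was not split before the round. The word $y$ from (2) either has a type that was absent from $T$, or makes the triple split.

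As $T$ only grows, each of the at most $n^3$ triples is charged at most $n^3+1$ times. A skeleton therefore lasts for at most $n^3+n^3(n^3+1)+1\le4n^6$ rounds, and by Lemma 3 there are at most $n$ skeletons. Finally, the words in $P_K$ have length at most $n^3$, and a round adds to $T$ at most $n^4m$ words, each of length at most $n^4m$. ∎

From now on, the algorithm *gives up* when the skeleton exceeds $n$ states, or when the number of rounds or the number of words in the sets $P_K$ exceeds the bound of Lemma 9. Its running time is then polynomial even if the tables or the bounds $n,W$ are wrong.

*Proof of Theorem 8.* For $g=1,2,\dots$, run the algorithm with $\eta=0$ and with $g$ in place of both $n$ and $W$. Obtain the tables from Lemma 6 with $\delta=1/(8g^8)$. This run takes time polynomial in $g$, $|\Sigma|$ and $m$, and makes at most $4g^8$ requests. Once $g\ge\max(n,W)$, all requests are answered correctly with probability at least $1/2$, whatever happened in earlier runs. In that case the run ends with YES, by Lemma 9. Hence the expected total time is polynomial.

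The last hypothesis has been confirmed by the teacher, so it defines $\mathcal L$. We minimize it using Theorem 11 below. ∎

Rational weights with an unknown common denominator $\sigma$ are handled by trying each of $\mathcal L,2\mathcal L,\dots,g\mathcal L$ in the $g$-th run. The time is then polynomial in $\sigma$ as well.

## 5 Minimization

**Problem 10** (Minimization). Given a LimAvg-automaton $\mathcal B$, construct an automaton that defines $\mathcal L_{\mathcal B}$ and has as few states as possible.

This problem is the case $\epsilon=0$ of the following theorem. Weights are written in binary here.

**Theorem 11.** *Given a LimAvg-automaton $\mathcal B$ with $M$ states and a rational $\epsilon\ge0$, we can compute in deterministic polynomial time an automaton $\mathcal B'$ such that*

1. *$\|\mathcal L_{\mathcal B}-\mathcal L_{\mathcal B'}\|\le170M^5\epsilon$, and*
2. *no automaton $\mathcal A$ with $\|\mathcal L_{\mathcal A}-\mathcal L_{\mathcal B}\|\le\epsilon$ has fewer states than $\mathcal B'$.*

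*Proof sketch.* We group the states that define close functions into classes. Over each SCC of classes we keep one bottom component of $\mathcal B$, and find a word $s$ that merges as many of its states as possible. Loops ending in $s$ permute the remaining states. Averaging weights over these states gives a table that is valid both for $\mathcal B$ and for every automaton close to it. We reweight $\mathcal B$ according to this table, and merge the states whose future weights are close. The full proof is in Appendix A. ∎

## 6 Weights in binary

The dependence on $W$ in Theorem 8 comes only from Lemma 6. We give two ways to reduce it. In this section $\mathcal A$ is any automaton with rational weights that defines $\mathcal L$.

### 6.1 Consistency queries

**Theorem 12.** *Suppose that the learner may ask value queries and $\epsilon$-consistency queries for rational $\epsilon\geq 0$ of its choice. Then exact learning is solved by an always-correct randomized algorithm in expected time polynomial in $|\mathcal A|$, $|\Sigma|$ and $m$.*

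*Proof.* Assume first that we know some $n\ge|\mathcal A|$. Then $\mathcal A$ has at most $n$ states, and its weights lie in $[-2^n,2^n]$ and have a common denominator $\sigma\le2^n$. Put $\epsilon_i=2^{n-i}$. We construct automata $\mathcal B_i$ with at most $n$ states and $\|\mathcal L-\mathcal L_{\mathcal B_i}\|\le\epsilon_i$. The automaton $\mathcal B_0$ has one state and zero weights.

*Halving the error.* Given $\mathcal B_i$, we learn the function of $\mathcal A-\mathcal B_i$ approximately. By Lemma 1(2) and (3), this function is defined by an automaton with at most $n^2$ states and weights bounded by $W=4n^2\epsilon_i$. We can simulate a teacher for it. For a value query, we subtract the value of $\mathcal B_i$. For a consistency query about $\mathcal H$, we submit $\mathcal B_i+\mathcal H$; this is correct because distances are attained on lassos.

Put $\epsilon'=\epsilon_i/(700n^{35})$. Run the algorithm of Section 4 with $n^2$ in place of $n$ and with $\eta=\epsilon'/(52n^2)$. The ratio $W/\eta$ is polynomial in $n$, so Lemma 6 supplies tables in polynomial time. We obtain $\mathcal H$ such that $\mathcal B_i+\mathcal H$ has at most $n^7$ states and is within $\epsilon'$ of $\mathcal L$.

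Apply Theorem 11 to $\mathcal B_i+\mathcal H$ and $\epsilon'$. The result has at most $n$ states, because $\mathcal A$ is among the automata in part (2). Its distance from $\mathcal L$ is at most $(1+170n^{35})\epsilon'\le\epsilon_i/4$. Root it and round its weights to multiples of $\epsilon_i/4$. This gives $\mathcal B_{i+1}$, whose weights have $O(n+i)$ bits.

*Recovering exact weights.* Let $\Delta=2^n n!$, and stop at the first $i$ with $\epsilon_i<1/(10n^2\Delta^2)$. This takes $O(n\log n)$ stages. A closed walk of $\mathcal B_i$ labeled $v$, at a state reached over $u$, has weight within $|v|\epsilon_i$ of $|v|\,\mathcal L(uv^\omega)$. By Lemma 1(1), the latter number is a multiple of $1/(\sigma n!)$.

Hence, after rooting, every weight of $\mathcal B_i$ is within $4n\epsilon_i<1/(2\Delta^2)$ of such a multiple. That multiple is the closest fraction with denominator at most $\Delta$, which we find by continued fractions. Replacing each weight by this fraction gives an automaton $\mathcal B^*$ at distance at most $5n\epsilon_i<1/(n^2\Delta)$ from $\mathcal L$. The weights of $\mathcal A-\mathcal B^*$ are multiples of $1/(\sigma n!)$, and its simple cycles have length at most $n^2$. By Lemma 1(2), the distance is therefore $0$.

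We confirm $\mathcal B^*$ by an equivalence query and minimize it. The whole run makes polynomially many requests, so an inverse polynomial $\delta$ makes it succeed with probability at least $1/2$. As in Theorem 8, we try $n=1,2,\dots$, and we also give up whenever some $\mathcal B_i$ has more than $n$ states. ∎

**Remark 13** (Worst counterexamples). A teacher that tests equivalence by computing extremal cycle means finds a counterexample with the largest error. Such an answer settles every $\epsilon$-consistency query about the same hypothesis. For this teacher, Theorem 12 needs only value and equivalence queries.

### 6.2 Compressed words

A *straight-line program* describes a word by a sequence of definitions, each of which concatenates letters or words defined earlier. A teacher that holds an automaton can evaluate a lasso given in this form in polynomial time, by tabulating $qx$ and $C(q,x)$ for every defined word $x$.

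**Theorem 14.** *Suppose that the lassos in value queries may be given by straight-line programs. Then exact learning from value and equivalence queries is solved by an always-correct randomized algorithm in expected time polynomial in $|\mathcal A|$, $|\Sigma|$ and $m$.*

*Proof.* We replace Lemma 6 by a procedure that returns a conflict or a $0$-table, for arbitrary weights, with probability at least $1-\delta$. The rest of the proof of Theorem 8 is unchanged. In particular, the binary search of Lemma 3 takes polynomial time on compressed words.

Let $Z=\{z_1,\dots,z_k\}$ be a set of loops at $c$. Define
$$s_0=\lambda,\qquad s_{i+1}=s_i\,z_1s_i\,z_2s_i\cdots z_ks_i,\qquad s=s_n.$$
The sets $Qs_i$ form a decreasing chain, so $Qs_{i+1}=Qs_i=:R$ for some $i<n$. Each word $zs_i$ with $z\in Z$ maps $R$ into $R$, and the composition of these maps is onto. So each of them permutes $R$. Since $s$ is $s_i$ followed by a product of such words, we have $Qs=R$, and every $zs$ permutes $R$.

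Put $\alpha=cs$ and $p=q_0\alpha$. Let $O\subseteq R$ be the orbit of $p$ under the permutations $zs$. Their graph on $O$ is strongly connected, with all in-degrees and out-degrees equal to $k$.

We bound the time that a random walk needs to visit all of $O$, as in [2]. The stationary distribution on edges is uniform, so the expected return time to an edge is at most $kn$. This also bounds the expected time to go from the target of an edge to its source. Any state can be reached from any other by following fewer than $n$ edges backwards, so all of $O$ is visited in expected time at most $kn^3$. We draw a product of $\lceil kn^3/\delta\rceil$ random words $zs$. With probability at least $1-\delta$, its partial products $w$, including the empty one, lead from $p$ to all states of $O$. Assume that they do.

For each such $w$, and each nonempty word $b=z's(zs)^j$ with $z,z'\in Z$ and $0\le j<n$, compare $\mathcal L(\alpha wb^\omega)$ with $\mathcal L(\alpha b^\omega)$. A difference is a conflict. If there is none, then $\mathcal L_r(b^\omega)$ is the same for all $r\in O$. Applying Lemma 1(1) to each cycle of the permutation $b$, we get
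$$|b|\,\mathcal L(\alpha b^\omega)=\mu(b),\qquad\text{where }\ \mu(b)=\frac1{|O|}\sum_{r\in O}C(r,b).$$
Note that $\mu$ is additive on products of the words $zs$, since they permute $O$. We return $\alpha$ and $G(z)=\mu(zs)$, which is known from a value query, or is $0$ if $zs=\lambda$.

To see that this is a $0$-table, suppose that $pz=pz'$. Choose $1\le j\le n$ with $p(zs)^j=p$. Both $(zs)^j$ and $z's(zs)^{j-1}$ fix $p$, so on both of them $C(p,\cdot)$ equals $\mu$. Subtracting gives $C(p,z)-C(p,z')=G(z)-G(z')$. Hence $G(z)-C(p,z)$ depends only on $pz$. ∎

We leave open whether polynomial time is possible for binary weights when words must be written in full and the teacher answers only value and equivalence queries, with arbitrary counterexamples. We also do not know whether randomization can be avoided.

## Appendix A. Proof of Theorem 11

Fix an automaton $\mathcal A$ with the fewest states among those within $\epsilon$ of $\mathcal B$. It has at most $M$ states. It appears only in the analysis; the construction uses $\mathcal B$ alone. We write $C$ for the weights of both automata.

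**Classes.** Join two states $q,q'$ of $\mathcal B$ if $\|\mathcal L_q-\mathcal L_{q'}\|\le2\epsilon$, which is decidable by Lemma 1(2). Call the connected components *classes*. The successors of joined states over the same letter are joined, so the classes form a deterministic transition system. We name each class by a word leading to it, and use the notation introduced for skeletons.

If $x$ and $x'$ lead $\mathcal A$ to the same state $r$, then the states that they reach in $\mathcal B$ define functions within $\epsilon$ of $\mathcal L_r$. Hence $[x]=[x']$, and we call this the class of $r$. Any two states of $\mathcal A$ or $\mathcal B$ with the same class define functions at distance at most $\gamma=2M\epsilon$.

Fix an SCC $K$ of the system of classes, and a class $c\in K$. Define inner words and the loops $\widehat x$ at $c$ as in Section 4.1, with return words of length less than $M$. For $\mathcal X\in\{\mathcal A,\mathcal B\}$, restrict $\mathcal X$ to the states whose class lies in $K$, and choose a bottom SCC $\mathcal X_K$ of this restriction. It is closed under the transitions whose target class lies in $K$, so it contains states of every class in $K$.

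**An additive function.** Let $Q_c$ be the set of states of class $c$ in $\mathcal B_K$. Start with $s=\lambda$. While some loop at $c$ sends two different states of $Q_cs$ to the same state, append a shortest such loop to $s$. Each appended loop has length less than $M^2$ and is found in the graph of pairs of states. So $|s|<M^3$ at the end. Put $R=Q_cs$.

A *block* is a word $zs$, where $z$ is a loop at $c$. Every block maps $R$ injectively into $R$, and so permutes it. Therefore
$$\mu(b)=\frac1{|R|}\sum_{r\in R}C(r,b)$$
satisfies $\mu(bb')=\mu(b)+\mu(b')$ for all blocks $b,b'$. For nonempty $b$, Lemma 1(1) shows that $\mu(b)/|b|$ is the mean of $\mathcal L_r(b^\omega)$ over $r\in R$. Consequently, for any state $p$ of class $c$ in $\mathcal A$ or $\mathcal B$, and any block $b$,
$$pb=p\quad\Longrightarrow\quad|C(p,b)-\mu(b)|\le\gamma|b|.\tag{3}$$

**A common table.** Put $G(x)=\mu(\widehat xs)$ for inner words $x$. For $\mathcal X\in\{\mathcal A,\mathcal B\}$, choose a state $p'$ of class $c$ in $\mathcal X_K$, and let $p_{\mathcal X}=p's$. Let $\kappa=24M^4\epsilon$. We claim that all inner words $x,x'$ of length at most $2M^2$ satisfy
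$$p_{\mathcal X}x=p_{\mathcal X}x'\quad\Longrightarrow\quad|G(x)-G(x')-C(p_{\mathcal X},x)+C(p_{\mathcal X},x')|\le\kappa.\tag{4}$$

Indeed, such words have the same class, and hence the same return word. Choose a word $y$ of length less than $M$ that leads from $p_{\mathcal X}\widehat xs$ to $p'$. The blocks $\widehat xsys$ and $\widehat{x'}sys$ both fix $p_{\mathcal X}$ and have length at most $6M^3$. Apply (3) to both and subtract. The common terms cancel, and the error is at most $12M^3\gamma=\kappa$.

**New weights.** For each $q\in\mathcal B_K$, fix a word $w_q$ of length less than $M$ that leads from $p_{\mathcal B}$ to $q$. On the transitions inside $\mathcal B_K$, define
$$C'(q,a)=G(w_qa)-G(w_q).$$
Put $\psi(q)=G(w_q)-C(p_{\mathcal B},w_q)$. Applying (4) to $w_qa$ and $w_{qa}$ gives
$$|C'(q,a)-C(q,a)-\psi(qa)+\psi(q)|\le\kappa.\tag{5}$$

**Merging.** Call two states $q,q'\in\mathcal B_K$ of the same class *linked* if $|C'(qy,a)-C'(q'y,a)|\le6\kappa$ for all words $ya$ that keep them in $\mathcal B_K$. This is decidable by reachability in the graph of pairs. The successors of linked states inside $\mathcal B_K$ are linked. Call the connected components of this relation *groups*.

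We show that $q$ and $q'$ are linked whenever $p_{\mathcal A}w_q=p_{\mathcal A}w_{q'}$. Such states have the same class. It suffices to consider $|y|<M^2$, since these words reach all reachable pairs. Two applications of (4) for $\mathcal B$ give
$$|C'(qy,a)-G(w_qya)+G(w_qy)|\le2\kappa,$$
and the same holds for $q'$. Two applications of (4) for $\mathcal A$ show that $G(w_qya)-G(w_qy)$ and $G(w_{q'}ya)-G(w_{q'}y)$ differ by at most $2\kappa$. The three errors add up to $6\kappa$, as required. It follows that the number of groups is at most the number of states of $\mathcal A_K$.

**The automaton $\mathcal B'$.** Its states are the groups, for all $K$. Inside $K$, a group takes its transitions and its weights $C'$ from one fixed member. A transition whose target class lies outside $K$ leads to any group of that class and has weight $0$. The initial state is any group of the initial class. The sets $\mathcal A_K$ are pairwise disjoint, which proves part (2).

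For part (1), write an infinite word as $xw$, where the run of $\mathcal B'$ stays over one SCC $K$ after reading $x$. At that point the run is in a group of class $[x]$. Pick a state $q$ in this group. The rest of the run passes through the groups of the states on the run of $\mathcal B$ from $q$ over $w$. Each of its weights is within $6M\kappa$ of the corresponding weight $C'$. The terms $\psi$ in (5) telescope, so
$$|\mathcal L_{\mathcal B'}(xw)-\mathcal L_q(w)|\le(6M+1)\kappa.$$
Since $q$ has class $[x]$, we also have $|\mathcal L_q(w)-\mathcal L_{\mathcal B}(xw)|\le\gamma$. The total is at most $170M^5\epsilon$. ∎
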